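\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\head}[1]{\bigskip\centerline{\bf #1}\nopagebreak\smallskip}
\newcommand{\num}[1]{\medskip{\bf (#1)}\ }
\begin{document}

\centerline{\sc THE KODAIRA DIMENSION OF THE FAMILIES}
\centerline{\sc OF MINIMAL SECTIONS OF CONIC BUNDLES}

\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a standard conic bundle over the complex projective plane, with an
arbitrary smooth discriminant curve of degree $d\ge 18$. For every $e\ge1$, the
ruled surfaces which carry the minimal sections of $X$ over the rational plane
curves of degree $e$ are parameterized by a variety of dimension $3e-1$. We prove
that all its components are of general type. The same holds for $14\le d\le17$,
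with at most four exceptional values of $e$. This determines, in all degrees, the
maximal rationally connected quotients of the corresponding families of rational
curves on $X$. In large degree the general fibers of their Abel--Jacobi maps
dominate varieties of general type. A very general curve of such a family is not
a fiber of a ruling of any rational multisection, whatever its degree.
\end{abstract}

\head{Preliminaries}

We work over $\mathbf C$. Let $p:X\to\PP^2$ be a standard conic bundle with a
smooth discriminant curve $\Delta$ of degree $d$. The components of the singular
fibers form a connected unbranched double covering $\pi:\tilde\Delta\to\Delta$.
Its Prym variety, of dimension $d(d-3)/2$, is the intermediate jacobian $J(X)$
(see [B1]).

Over a plane curve transverse to $\Delta$, a choice $L$ of one component in each
singular fiber defines a ruled surface $S(L)$: one contracts the other
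components. Iliev [I] studied the minimal sections of these surfaces. Over the
smooth curves of degree $d-3$ he found two families, which the Abel--Jacobi map
sends onto $J(X)$ and onto its theta divisor, and he described the fibers. For
families of \emph{rational} curves, the description of the fibers leads to two
problems.

\smallskip
{\bf (*).} {\it Find the maximal rationally connected (MRC) quotient of a family
of rational curves on $X$. Is it given by the Abel--Jacobi map?}

\smallskip
{\bf (**).} {\it Can a rational curve on $X$ move in a rational pencil whose
projection sweeps out the plane?}
\smallskip

Problem (*) has been studied for curves of small degree on cubic threefolds
([IM], [HRS]), for moduli spaces of vector bundles [Ca], and for quartic del
Pezzo fibrations of small height [HT]; see also [V].

Problem (**) is a form of the unirationality problem, since $X$ is unirational if
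and only if it has a rational multisection. This is the case for $d\le8$ (see
[KM]), and it is expected to fail for very general $X$ when $d$ is large.
Multisections of degree two are treated in [DJR]. The idea of approaching such
questions through the canonical class of the spaces of rational curves is due to
Starr and de Jong ([S], [dJS]). For hypersurfaces, non-uniruledness results were
obtained in [BS] and [BR].

Here we answer (*) and (**) for the sections over a very general rational plane
curve of \emph{any} degree. The conic bundle is not assumed to be general. We do
not solve the unirationality problem, because a rational multisection can be
swept out by special curves (see (7.3)).

\head{0. Structure of the paper.}

Let $N_e$ be the variety of pairs $(f,L)$, where $f:\PP^1\to\PP^2$ is a general
rational curve of degree $e$ and $L$ is a choice as above (see (1.1)). It has
dimension $3e-1$. A rational ruled surface has either one minimal section or a
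pencil of them. So the family of minimal sections over a component of $N_e$ is
birational to this component, or is fibered over it in projective lines. For
$e=1$ one gets the two Fano families of [I, section 1].

\num{0.1}{\bf Theorem.}
{\sl Let $d\ge14$ and $e\ge1$. If $d\le17$, assume that $e\notin\{6,7,9,11\}$.
Then every irreducible component of $N_e$ is of general type.}

\medskip
{\sc Definition.} Call an irreducible component $\cC$ of the space of rational
curves on $X$ a {\it full family of degree $e$} if $p$ maps its general member
birationally onto a general rational plane curve of degree $e$.

\smallskip
Every component whose general member $C$ is free, has degree $e\ge1$ over
$\PP^2$, and satisfies $-K_X.C\ge3e-1$, is full (see (6.1)).

\num{0.2}{\bf Corollary.}
{\sl Let $d,e$ be as in (0.1), and let $\cC$ be a full family of degree $e$.

{\bf (A)} The MRC quotient of $\cC$ is a component of $N_e$. Thus it is of
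general type and of dimension $3e-1$.

{\bf (B)} If $3e-1>d(d-3)/2$, then every component of a general fiber of the
Abel--Jacobi map $\cC\dashrightarrow J(X)$ dominates a variety of general type
of positive dimension.

{\bf (C)} Let $C\in\cC$ be very general and let $B$ be a curve of genus $\le1$.
Let $u:B\times\PP^1\dashrightarrow X$ be a rational map which is regular along
one fiber $\{b\}\times\PP^1$ and maps it birationally onto $C$. Then $p\circ u$
is not dominant.}

\medskip
Section 1 contains a lemma on signs, which provides the non-vanishing statements
we need. Section 2 treats $e\le(d-4)/2$ by means of Prym differentials.

For larger $e$ we compute the canonical class directly on a smooth projective
model (section 3). In this way no analysis of the singularities of a
compactification is needed. The formula is a form of those of [P] and [dJS], with
an additional ramification divisor $R$. Its negative boundary term is bounded in
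section 4 by means of the syzygy bundle; compare [A] and [CHS]. The main step is
in section 5: the determinant of a residue pairing shows that $R$ exceeds a
multiple of a big divisor, the multiple being about $d/4$ and independent of $e$.
Section 6 contains the proof of (0.2), and section 7 some examples.

\head{1. The varieties $N_e$ and the two parity classes.}

\num{1.1}{\it The lifts of a rational curve.}

Let $U_e$ be the irreducible variety of morphisms $f:\PP^1\to\PP^2$ of degree $e$
for which $f^*\Delta$ consists of $n=de$ distinct points $p_1,\dots,p_n$. A {\it
lift} $L$ of $f$ is a choice of points $\tilde x_i\in\tilde\Delta$ over the
points $x_i=f(p_i)$.

Let $M_e$ be the quotient by $\mathrm{PGL}_2$ of the open set of immersions
$f\in U_e$ which are birational onto their images. It is smooth of dimension
$3e-1$. The pairs $(f,L)$ form an unbranched covering $N_e\to M_e$ of degree
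$2^n$.

After fixing one lift of $f$, we identify the lifts with the vectors of signs
$\epsilon\in\{\pm1\}^n$. The product $\epsilon_1\cdots\epsilon_n$ divides them
into two {\it parity classes}.

Open conditions on $U_e$ will be checked at a {\it multiple line}. By this we
mean a covering $\PP^1\to\ell$ of degree $e$ of a general line $\ell$, unbranched
over $\ell\cap\Delta$.

The following lemma is the analog of a fact known for linear systems (see [B2]).

\num{1.2}{\bf Lemma.}
{\sl Every component of $N_e$ contains a whole parity class over each point of
$M_e$.}

{\bf Proof.} The monodromy group over $U_e$ acts by signed permutations on the
$2n$ pairs $(p_i,\tilde x)$ with $\pi(\tilde x)=f(p_i)$. Prescribing the images
of two distinct points of $\PP^1$ imposes four independent linear conditions on a
triple of binary forms. Since $\tilde\Delta$ is irreducible, the group is
therefore transitive on the ordered couples
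$((p_i,\tilde x),(p_j,\tilde y))$ with $i\ne j$.

The group also contains an involution which interchanges two of the $p_i$ and
fixes all the pairs over the other points. For $e=1$, turn around a general
tangent line. For $e\ge2$, let a simple branch point of a multiple line turn
around a point of $\ell\cap\Delta$. The conjugates of this involution generate
the Weyl group $W(D_n)$, which is transitive on each parity class. {\bf q.e.d.}

\num{1.3}{\bf Lemma.}
{\sl Let $\mathcal L$ be a line bundle of degree $r-1\ge0$ on $\PP^1$, with
$2r<n$. Let $V\subset\bigoplus_i\mathcal L_{p_i}^{*}$ be a subspace of dimension
$\ge r$. Then each parity class contains a vector $\epsilon$ for which the
pairing
$$H^0(\mathcal L)\times V\to\mathbf C,\qquad
(\varphi,v)\mapsto\textstyle\sum_i\epsilon_i\,v_i(\varphi(p_i))$$
has no kernel in $H^0(\mathcal L)$.}

{\bf Proof.} We may assume that $\dim V=r$. By the Cauchy--Binet formula, the
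determinant of the pairing is
$$P(\epsilon)=\sum_{|I|=r}a_Ib_I\prod_{i\in I}\epsilon_i .$$
Here the $a_I$ are Vandermonde determinants, hence non-zero, and the $b_I$ are
the Pl\"ucker coordinates of $V$. So $P\ne0$.

If $P$ vanishes on a parity class, then
$P=\pm\epsilon_1\cdots\epsilon_n\,P$ as functions on $\{\pm1\}^n$. The square-free
monomials are a basis of these functions. The left side involves only monomials
of degree $r$, and the right side only monomials of degree $n-r\ne r$. This is a
contradiction. {\bf q.e.d.}

\medskip
Let $\eta$ be the 2-torsion sheaf of $\pi$, and put
$$A_m=H^0(\Delta,\eta(m)).$$
This is the space of anti-invariant sections of $\pi^*\cO(m)$. If $\sigma\in A_m$,
a change of the point $\tilde x_i$ changes the sign of $\sigma(\tilde x_i)$. The
elements of $A_{d-3}$ are the Prym differentials.

\num{1.4}{\bf Lemma.}
{\sl Let $\ell$ be a general line and let $2m\ge d-2$. Then the restriction of
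$A_m$ to the $d$ points $\ell\cap\Delta$ has rank $\ge d/2$.}

{\bf Proof.} The rank is $\rho(m)=\dim A_m-\dim A_{m-1}$. Multiplication by a
general linear form shows that $\rho$ is non-decreasing. Riemann--Roch and duality
give $\rho(m)+\rho(d-2-m)=d$. {\bf q.e.d.}

\num{1.5}{\it The model $N$.}

From now on, $N$ is a smooth projective model of a component of $N_e$, on which
the map $(f,L)\mapsto f(\PP^1)\in|\cO_{\PP^2}(e)|$ is regular. Let $H$ be the
pull-back of the hyperplane class. The map is generically finite, so $H$ is big.
For $\mathbf Q$-divisors on $N$, we write $D_1\ge D_2$ if $D_1-D_2$ is
numerically equivalent to an effective $\mathbf Q$-divisor.

The points $p_i$ define a generically finite covering of $N$, which is mapped to
$\tilde\Delta$ by $p_i\mapsto\tilde x_i$. We shall use twice the fact that the
trace of a holomorphic form, under a proper generically finite morphism of smooth
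varieties, is holomorphic.

\head{2. Curves of small degree.}

We use the following theorem of Campana and P\u aun [CP]: {\sl a smooth
projective variety is of general type if some tensor power of its cotangent
bundle contains a big invertible subsheaf.}

\num{2.1}{\bf Proposition.}
{\sl If $d\ge2e+4$, then $N$ is of general type.}

{\bf Proof.} Put $A=A_{d-3-e}$. For $\varphi\in H^0(\cO_{\PP^2}(e))$ and
$\sigma\in A$, the trace of the Prym differential $\varphi\sigma$ is a holomorphic
1-form on $N$. Its value on a tangent vector $\xi$ at $(f,L)$ is
$$\textstyle\sum_i\varphi(x_i)\,\sigma(\tilde x_i)(\xi_i),\eqno(1)$$
where $\xi_i$ is the velocity of $x_i$ on $\Delta$. This value is zero if
$\varphi$ is the equation of $f(\PP^1)$. Hence we obtain a homomorphism
$$Q\longrightarrow\Omega^1_N\otimes A^*,\qquad
Q=\bigl(H^0(\cO_{\PP^2}(e))\otimes\cO_N\bigr)/\cO_N(-H).$$

We claim that it is generically injective. The fiber of $Q$ at $(f,L)$ is a
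subspace of $H^0(\PP^1,f^*\cO(e))$. Apply (1.3) with $r=e^2+1$, and with $V$
spanned by the vectors $(\sigma(\tilde x_i)(\xi_i))_i$. Since $2r<de$, by (1) and
(1.2) it is enough to show that $\dim V\ge r$ for a general $f\in U_e$.

By semicontinuity we may take $f$ to be a multiple line. By (1.4) there are $e+1$
points of $\ell\cap\Delta$ at which $\sigma$ takes arbitrary values. The
deformations of $f$ normal to $\ell$ form the space $H^0(\cO_{\PP^1}(e))$. They
give arbitrary velocities at the $e$ points $p_i$ over any one point of
$\ell\cap\Delta$. Hence $\dim V\ge(e+1)e\ge r$, and the claim follows.

Therefore the big line bundle $\det Q=\cO_N(H)$ embeds into a tensor power of
$\Omega^1_N$. {\bf q.e.d.}

\head{3. The universal curve and the canonical class of $N$.}

In sections 3--5 we assume that $e\ge6$.

\num{3.1}{\it The model $\cT$.}

Take a smooth projective model of the universal curve over $N$, on which the map
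to $\PP^2$ is regular. Restrict it to an open set $N'\subset N$, with complement
of codimension $\ge2$, over which it is flat. We shall remove further subsets of
codimension $\ge2$ from $N'$ without mention, and identify the divisors on $N'$
with those on $N$. We get
$$q:\cT\to N',\qquad f:\cT\to\PP^2,\qquad F=f^*\cO(1),\qquad
\omega=\omega_{\cT/N'}.$$

Over the generic point of a prime divisor $\Gamma\subset N$, the variety $\cT$ is
a regular fibered surface of genus 0. Its special fiber need not be reduced. Two
intersecting $(-1)$-curves of a geometric fiber form the whole fiber. So the
$(-1)$-curves of $F$-degree zero are disjoint, and they can be contracted
simultaneously over the local ring of $\Gamma$. Only finitely many $\Gamma$ are
concerned. Repeating this, we may assume that {\it every $(-1)$-curve in a fiber
has positive $F$-degree.}

We have $R^1q_*\cO_\cT=0$. Hence $R^1q_*$ vanishes on every sheaf which is
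generated by its sections locally over $N'$. By duality,
$R^1q_*(F^j\otimes\omega)=0$ for $j\ge1$.

\num{3.2}{\it The multiplicities of a singular fiber.}

In the geometric fiber over the generic point of $\Gamma$, contract successively
a $(-1)$-curve of the smallest degree, until the fiber is smooth. Degrees are
taken with respect to the direct image of $F$. Let $m_1,\dots,m_k$ be the degrees
of the contracted curves. Then
$$1\le m_1\le m_2\le\dots\le m_k\le e/2 .$$
Indeed, a new $(-1)$-curve passes through the point just obtained, so its degree
is at least the preceding $m_i$. The last inequality holds because, by
adjunction, the $(-1)$-curves of a singular fiber have total multiplicity $\ge2$.

Define effective divisors on $N$ by
$$\delta=\sum_\Gamma k\,\Gamma,\qquad
\delta_1=\sum_\Gamma\#\{i:m_i=1\}\,\Gamma,\qquad
\beta=\sum_\Gamma\sum_i m_i\Bigl(1-\frac{m_i}e\Bigr)\Gamma .$$

\num{3.3}{\it The ramification divisor.}

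Define the normal sheaf $\cN$ by the exact sequence
$$0\to T_\cT\to q^*T_N\oplus f^*T_{\PP^2}\to\cN\to0.\eqno(2)$$
The first summand gives the Kodaira--Spencer map $T_N\to q_*\cN$. It is
generically an isomorphism, since $N_e\to M_e$ is unbranched. Let $R$ be the
effective divisor whose multiplicity $R_\Gamma$ along $\Gamma$ is the length of
the cokernel at the generic point of $\Gamma$. Thus $\det q_*\cN=R-K_N$.

\num{3.4}{\bf Lemma.}
{\sl For $j\ge1$, the following numerical equivalences hold on $N$:

{\rm(i)} $\det q_*F^j+\det q_*(F^j\otimes\omega)\equiv j^2H$;

{\rm(ii)} $K_N\equiv R-\frac32\bigl(1+\frac1e\bigr)H+\frac32\beta-2\delta$.}

{\bf Proof.} It suffices to compare degrees on general complete intersection
curves $Y\subset N'$, since their classes span the space of numerical classes of
curves. The surface $T=q^{-1}(Y)$ is smooth. By (3.2), it is obtained from a ruled
surface by $\delta.Y$ blow-ups. Let $E_i$ be the total exceptional classes,
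$\omega_0$ the relative canonical class of the ruled surface, and $\Phi$ the class
of a fiber. Then $\omega_0^2=0$, and for some $b$
$$\textstyle F\equiv-\frac e2\,\omega_0+b\,\Phi-\sum m_iE_i,\qquad
\omega=\omega_0+\sum E_i .$$
Put $h=F^2=H.Y$ and $w=F.\omega$. Then $h=2eb-\sum m_i^2$ and
$w=\sum m_i-2b$, so
$$w=\beta.Y-h/e .$$
Riemann--Roch on $T$ and on $Y$ gives
$$\deg q_*F^j=\tfrac12(j^2h-jw),\qquad
\deg q_*(F^j\otimes\omega)=\tfrac12(j^2h+jw).$$
This proves (i).

By (2) and the Euler sequence, the class of $\cN|_T$ in the Grothendieck group is
$q^*T_Y+3F-\cO_T-T_T$. Put $\chi=\chi(\cO_Y)$. Then
$$\chi(q^*T_Y)=3\chi,\quad \chi(F)=(e+1)\chi+\tfrac12(h-w),\quad
\chi(T_T)=2K_T^2-10\chi=6\chi-2\,\delta.Y .$$
Hence
$$\deg q_*\cN=\chi(\cN|_T)-(3e-1)\chi=\tfrac32(h-w)+2\,\delta.Y,$$
which is (ii). {\bf q.e.d.}

\medskip
For $2\le m\le e/2$ and $e\ge6$ we have $\frac32m(1-\frac me)\ge2$. For $m=1$ the
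difference $\frac32m(1-\frac me)-2$ equals $-\frac{e+3}{2e}$. Therefore (ii)
implies

\num{3.5}{\bf Corollary.}
$\displaystyle\ K_N\ \ge\ R-H-\frac{e+3}{2e}\,(H+\delta_1)$.

\head{4. The points of multiplicity one.}

Let $\tau=0$ if $e$ is even, and $\tau=1$ if $e$ is odd.

\num{4.1}{\bf Proposition.}
$\ (1-\tau/e)^2\,(H+\delta_1)\le4H$.

{\bf Proof.} Let $\cT\to\cT_1$ be the composition of the contractions of (3.2)
with $m_i=1$. It is defined over $N'$, because at each step the $(-1)$-curves of
degree one in a fiber are disjoint.

On $\cT_1$, the map to $\PP^2$ is given by three sections of the direct image
$F_1$ of $F$. Their base scheme $Z_1$ has codimension two. The net has
multiplicity one along $Z_1$, so on a transverse surface its base ideals are of
the form $(x,y^l)$. Such a point is resolved by $l$ blow-ups. Denoting the
projection of $\cT_1$ again by $q$, we get $q_*[Z_1]=\delta_1$ and
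$q_*(F_1^2)=H+\delta_1$.

The syzygy sheaf $S=\ker(\cO^3\to F_1)$ is reflexive of rank two, so we may assume
that it is locally free. We have $c_1(S)=-F_1$ and $c_2(S)=F_1^2-[Z_1]$. Hence
$$q_*c_2(S)=H .$$
On a general fiber, $S\cong\cO(-\lfloor e/2\rfloor)\oplus\cO(-\lceil e/2\rceil)$.
Indeed, this is an open condition, and it holds for the map
$z\mapsto(1:z^{\lfloor e/2\rfloor}:z^e)$.

Pass to a finite extension of $\mathbf C(N)$ over which the generic fiber is
$\PP^1$, and to a corresponding smooth variety, proper and generically finite over
$\cT_1$. On this variety $S$ has a saturated invertible subsheaf $M$ of degree
$-\lfloor e/2\rfloor$ on the general fiber. Put $P=2M+F_1$; it has degree $\tau$
on the general fiber. In the next three inequalities, classes of codimension two
are pushed forward to $N'$ and divided by the degree of the extension.

(a) The section of $S\otimes M^{-1}$ vanishes in codimension $\ge2$. Hence
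$$0\le4c_2(S\otimes M^{-1})=4c_2(S)-F_1^2+P^2 .$$

(b) The class $P-\frac\tau eF_1$ has degree zero on the generic fiber, so it is
represented by a vertical $\mathbf Q$-divisor. Zariski's lemma, applied over each
$\Gamma$, gives $(P-\frac\tau eF_1)^2\le0$.

(c) Since $M\subset\cO^3$, the class $-M$ is effective. The net on $\cT_1$ has no
fixed component. So $M.F_1\le0$ by the projection formula, that is,
$P.F_1\le F_1^2$.

By (b) and (c), $P^2\le(2\tau/e-\tau^2/e^2)F_1^2$. Now (a) gives
$(1-\tau/e)^2F_1^2\le4c_2(S)$. {\bf q.e.d.}

\head{5. The residue pairing. Proof of Theorem (0.1).}

\num{5.1}{\bf Proposition.}
{\sl Let $t\ge3$ be an integer with $d\ge4t-2$. Then $R\ge tH$.}

\medskip
The proof occupies (5.2)--(5.5). Note that $d\ge2t+4$, and that (1.4) applies to
$m=d-2t$ and to $m=d-t-2$.

\num{5.2}{\it The pairing.}

Let $G\in H^0(\cT,F^d)$ be the pull-back of the equation of $\Delta$. Let
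$\sigma\in A_m$, and let $\varphi$ and $\psi$ be local sections of $q_*F^t$ and of
$q_*(F^{d-t-m}\otimes\omega)$. Define a rational function on $N$ by
$$\langle\varphi,\sigma\psi\rangle(f,L)=
\sum_i\sigma(\tilde x_i)\,\mathrm{Res}_{p_i}\frac{\varphi\psi}G .$$

Fix a non-zero $\sigma_0\in A_{d-2t}$. Choose coordinates $y_0,y_1,y_2$ on $\PP^2$
such that $\ell=\{y_2=0\}$ is a general line. Let $W\in H^0(F^2\otimes\omega)$ be
the image of $f^*(y_0dy_1-y_1dy_0)$. For $\sigma_1,\sigma_2\in A_{d-t-2}$, the
expressions $\sigma_0\psi+c_1\sigma_1W+c_2\sigma_2W$ give a pairing, with values
in rational functions, between the bundles
$$q_*F^t\qquad\mbox{and}\qquad
\mathcal G=q_*(F^t\otimes\omega)\oplus\cO^2 .$$
Both have rank $te+1$.

\num{5.3}{\bf Lemma.}
{\sl For suitable $\sigma_1,\sigma_2$, the determinant of this pairing is not
identically zero.}

{\bf Proof.} For $f\in U_e$, consider the vectors of values, at $p_1,\dots,p_n$,
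of the sections $\sigma_0\psi$ with $\psi\in H^0(f^*\cO(t)\otimes\omega_{\PP^1})$,
and of the sections $\sigma W$ with $\sigma\in A_{d-t-2}$. Let $V_0$ and $V_1$ be
the two spaces which they form.

First let $f$ be a multiple line over $\ell$. Then $\sigma_0$ and $W$ do not
vanish at the $p_i$. So $\dim V_0=te-1$, and $\dim V_1\ge d/2\ge t+2$ by (1.4).
Fix $t$ points of $\ell\cap\Delta$. If $\sigma W=\sigma_0\psi$ at all the $p_i$
and $\sigma$ vanishes at these $t$ points, then $\psi$ has $te$ zeros, so
$\psi=0$. Hence $\dim(V_0\cap V_1)\le t$, and $\dim(V_0+V_1)\ge te+1$.

By semicontinuity, for a general $f$ we again have $\dim V_0=te-1$ and
$\dim(V_0+V_1)\ge te+1$. Fix such an $f$. Choose $\sigma_1,\sigma_2$ so that
$V_0$, $\sigma_1W$ and $\sigma_2W$ span a space of dimension $r=te+1$. We have
$2r<de$. By (1.3), the pairing is non-degenerate for some lift of $f$ in each
parity class. By (1.2), one of these lifts belongs to our component. {\bf q.e.d.}

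\num{5.4}{\bf Lemma.}
{\sl Along any prime divisor $\Gamma\subset N$, the determinant has a pole of
order at most $tR_\Gamma$.}

{\bf Proof.} We work over the local ring $O$ of $\Gamma$. Let $D$ be the
horizontal part of the divisor $G=0$. It is reduced and finite over $O$. In a local
trivialization of $F$, consider the derivatives $v(G)$ along all the local vector
fields $v$ on $\cT$, not only the vertical ones. Their restrictions to $D$
generate a well-defined ideal. It defines a subscheme $Z\subset D$ of finite
length.

Let $P_j$ be the stalk of $q_*F^j$ at $\Gamma$, and let $P'_j\subset P_j$ consist
of the sections which vanish on $Z$. Put
$\lambda_j=\mathrm{length}_O(P_j/P'_j)$.

\smallskip
(a) {\it $\lambda_1\le R_\Gamma$.}
The curve $\Delta$ is smooth, and $D$ has finitely many closed points. So there is
a constant derivation $\partial=\sum a_i\,\partial/\partial y_i$ such that the
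corresponding polar of $\Delta$ is a unit on $D$. By the Euler sequence,
$\varphi\mapsto\varphi\partial$ defines a map $F\to f^*T_{\PP^2}$. It induces
$$P_1\longrightarrow(q_*\cN/T_N)_\Gamma ,$$
and the target has length $R_\Gamma$.

Let $\varphi$ be in the kernel. By (2), there is a vector field $v$ on $\cT$ with
$df(v)=\varphi\partial$. On $D$, the function $v(G)$ is the product of $\varphi$
and the polar. Hence $\varphi\in P'_1$. This proves (a).

\smallskip
(b) {\it $\lambda_t\le t\lambda_1$.}
Two general linear forms $z_0,z_1$ have no common zero on the special fiber. They
give exact sequences
$$0\to F^{j-1}\to F^j\oplus F^j\to F^{j+1}\to0 ,$$
and $R^1q_*F^{j-1}=0$ for $j\ge1$. Hence
$P_t=\sum_{i=0}^{t-1}z_0^iz_1^{t-1-i}P_1$. Each of the $t$ summands has an image
of length $\le\lambda_1$ in $P_t/P'_t$.

\smallskip
(c) {\it If $\varphi\in P'_t$, then $\langle\varphi,\sigma\psi\rangle\in O$ for
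all $\sigma$ and all regular $\psi$.}
Let $\nu$ be a generator of $K_N$ at $\Gamma$. Regard $\Psi=\psi\otimes\nu$ as a
regular form of top degree on $\cT$, with values in a power of $F$. Up to sign,
$\langle\varphi,\sigma\psi\rangle\nu$ is the trace of the form
$\sigma\,\mathrm{Res}_D(\varphi\Psi/G)$.

Locally on $D$ we have $\varphi=v(G)$ for some vector field $v$. The identity
$v(G)\Psi=dG\wedge i_v\Psi$ shows that
$$\mathrm{Res}_D(\varphi\Psi/G)=(i_v\Psi)|_D .$$
This form is regular on the normalization of $D$. So is $\sigma$, since the
normalization maps to $\tilde\Delta$. Therefore the trace is regular along
$\Gamma$.

\smallskip
By (c), the pairing is regular on $P'_t\times\mathcal G_\Gamma$. So the order of
the pole of its determinant is at most $\lambda_t$, and
$\lambda_t\le tR_\Gamma$ by (a) and (b). {\bf q.e.d.}

\num{5.5}{\it End of the proof of Proposition (5.1).}

By (5.3), the determinant is a non-zero rational section of
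$(\det q_*F^t\otimes\det\mathcal G)^{-1}$. By (3.4)(i), this line bundle is
numerically equivalent to $-t^2H$. By (5.4), the divisor of the section becomes
effective after adding $tR$. Thus $tR\ge t^2H$. {\bf q.e.d.}

\num{5.6}{\it End of the proof of Theorem (0.1).}

Proposition (2.1) covers $e\le5$ for $d\ge14$, and $e\le7$ for $d\ge18$. In the
other cases (3.5), (4.1) and (5.1) give
$$K_N\ \ge\ (t-c(e))\,H,\qquad c(e)=1+\frac{2e(e+3)}{(e-\tau)^2},$$
for every $t\ge3$ with $d\ge4t-2$. The function $c(e)$ decreases on the even and
on the odd integers, and
$$c(8)=\tfrac{15}4<4,\qquad c(13)=\tfrac{35}9<4,\qquad c(9)=\tfrac{35}8<5 .$$
For $d\ge14$ take $t=4$; this covers the even $e\ge8$ and the odd $e\ge13$. For
$d\ge18$ take $t=5$; this covers all $e\ge8$. Since $H$ is big, so is $K_N$.
Theorem (0.1) is proved.

\head{6. The fibers of the Abel--Jacobi maps.}

\num{6.1}{\it Full families.}

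Suppose that the general member $C$ of a component is free, has degree $e\ge1$
over $\PP^2$, and satisfies $-K_X.C\ge3e-1$. A general free curve avoids the
singular points of the fibers of $p$, which form a set of codimension two. The
relative tangent bundle has degree $-K_X.C-3e\ge-1$ on $C$, so it has no $H^1$.
Hence all the deformations of the projection of $C$ lift, and the component is
full.

\num{6.2}{\it Proof of Corollary (0.2).}

For $f\in M_e$, the surface $X\times_{\PP^2}\PP^1$ is smooth. So a section of it
meets exactly one component of each singular fiber, and defines a lift $L$. This
gives a dominant rational map from $\cC$ to a component $N$ of $N_e$.

The sections with a given lift $L$ and a given anticanonical degree are the
sections of $S(L)$ which have self-intersection $-K_X.C-3e$ and avoid the images
of the contracted curves. They form an open set in one linear system. So the
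general fiber of $\cC\dashrightarrow N$ is rational. By (0.1), $N$ is not
uniruled. This proves (A).

The Abel--Jacobi map is constant on linear systems, so it factors through a
morphism $N\to J(X)$. If $\dim N>\dim J(X)$, the general fibers of this morphism
have positive dimension. By adjunction, their components are of general type.
This proves (B).

Suppose in (C) that $p\circ u$ is dominant. Then $u$ defines a non-constant map
from a neighborhood of $b$ to $N$, whose image passes through a very general
point. But the curves of genus $\le1$ on a variety of general type lie in a
countable union of proper closed subsets. {\bf q.e.d.}

\head{7. Examples.}

\num{7.1}{\sc The threefolds of bidegree $(m,2)$.}

Let $X\subset\PP^2\times\PP^2$ be a standard conic bundle of bidegree $(m,2)$,
with smooth discriminant. Then $d=3m$ and $-K_X=\cO(3-m,1)$. By (6.1), the free
rational curves of bidegree $(e,e')$ with $e\ge1$ and $e'\ge me-1$ form full
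families. For $m\ge6$, the MRC quotient of each of them is of general type and of
dimension $3e-1$.

\num{7.2}{\sc Hypersurfaces with a multiple line.}

Take a general hypersurface of degree $m$ in $\PP^4$ with a line of multiplicity
$m-2$. Its blow-up along the line is a conic bundle with $d=3m-4$. Theorem (0.1)
applies to all $e$ if $m\ge8$, and to all $e\notin\{6,7,9,11\}$ if $m=6$ or $7$.

\num{7.3}{\sc Conic bundles with a contact conic.}

Let $a,b,c$ be general ternary forms of degrees $2,m,2m-2$, with $m\ge9$. The
equation $z^2=ax^2+2bxy+cy^2$ defines a standard conic bundle with $d=2m$. It has
the rational bisection $y=0$, so it is unirational. Nevertheless all the $N_e$ are
of general type. Thus the words ``very general'' cannot be removed from (0.2)(C).
A proof of non-unirationality along these lines would have to exclude, for a very
general $X$, the special rational curves in the spaces of sections.

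\bigskip\bigskip
\centerline{\sc References}
\bigskip
\setlength{\parskip}{3pt}

[A] M.-G. Ascenzi, {\it The restricted tangent bundle of a rational curve in
$\PP^2$.} Comm. Algebra 16 (1988), 2193--2208.

[B1] A. Beauville, {\it Vari\'et\'es de Prym et jacobiennes interm\'ediaires.}
Ann. Sci. \'Ec. Norm. Sup. 10 (1977), 309--391.

[B2] A. Beauville, {\it Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym.}
Compositio Math. 45 (1982), 357--383.

[BR] R. Beheshti, E. Riedl, {\it Positivity results for spaces of rational
curves.} Algebra Number Theory 14 (2020).

[BS] R. Beheshti, J. Starr, {\it Rational surfaces in index-one Fano
hypersurfaces.} J. Algebraic Geom. 17 (2008), 255--274.

[Ca] A.-M. Castravet, {\it Rational families of vector bundles on curves.}
Internat. J. Math. 15 (2004), 13--45.

[CHS] I. Coskun, J. Harris, J. Starr, {\it The effective cone of the Kontsevich
moduli space.} Canad. Math. Bull. 51 (2008), 519--534.

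[CP] F. Campana, M. P\u aun, {\it Foliations with positive slopes and birational
stability of orbifold cotangent bundles.} Publ. Math. IH\'ES 129 (2019), 1--49.

[dJS] A. J. de Jong, J. Starr, {\it Divisor classes and the virtual canonical
bundle for genus zero maps.} In: Geometry over Nonclosed Fields, Springer (2017).

[DJR] J. Diller, L. Ji, E. Riedl, {\it Nonexistence of degree two rational
multisections of conic bundles over the plane.} arXiv:2609.00185.

[HRS] J. Harris, M. Roth, J. Starr, {\it Abel--Jacobi maps associated to smooth
cubic threefolds.} arXiv:math/0202080.

[HT] B. Hassett, Yu. Tschinkel, {\it Quartic del Pezzo surfaces over function
fields of curves.} arXiv:1301.7270.

[I] A. Iliev, {\it Minimal sections of conic bundles.} arXiv preprint (1995).

[IM] A. Iliev, D. Markushevich, {\it The Abel--Jacobi map for a cubic threefold
and periods of Fano threefolds of degree 14.} Doc. Math. 5 (2000), 23--47.

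[KM] J. Koll\'ar, M. Mella, {\it Quadratic families of elliptic curves and
unirationality of degree 1 conic bundles.} Amer. J. Math. 139 (2017), 915--936.

[P] R. Pandharipande, {\it The canonical class of $\overline M_{0,n}(\PP^r,d)$
and enumerative geometry.} Internat. Math. Res. Notices (1997), 173--186.

[S] J. Starr, {\it The Kodaira dimension of spaces of rational curves on low
degree hypersurfaces.} arXiv:math/0305432.

[V] C. Voisin, {\it Abel--Jacobi map, integral Hodge classes and decomposition of
the diagonal.} J. Algebraic Geom. 22 (2013), 141--174.

\end{document}
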